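# Peaks and Valleys of the Lyapunov Exponent at Quantum Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Zhang, Fan and Zhai conjectured that the Lyapunov exponent of a many-body system is maximal around its quantum critical region. We decide when this holds for a class of transitions of large-$N$ lattice fermions with on-site Sachdev-Ye-Kitaev interactions of arbitrary strength. We first bound the exponent from below by equilibrium data, which shows that it is positive at every temperature. We then derive matching upper and lower bounds, uniform across the crossover from the critical region to the neighboring phases. The conjectured peak always appears between two insulators. Next to a metal, it appears if and only if the critical density of states diverges. In general the conjecture is false: at a two-dimensional Dirac point the exponent is of order $T^2\max(T,|\mu|)^3$, so the critical region lies in a valley.

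## I. Introduction

The out-of-time-order correlator (OTOC) measures how quickly a local perturbation is scrambled. With $N\gg1$ degrees of freedom per site, its early-time form is

$$
F(t)\simeq F_0-\frac{F_1}{N}e^{\lambda_Lt},\tag{1}
$$

and the Lyapunov exponent obeys $\lambda_L\le2\pi T$ [1]. Shen, Zhang, Fan and Zhai [2] proposed the *QCP conjecture*: as a system is tuned across a quantum critical point at fixed temperature, $\lambda_L$ peaks around the quantum critical region. Their main evidence was exact diagonalization of Bose-Hubbard chains with at most seven sites.

Lattice systems without a large parameter need not have an exponential regime [3], so controlled tests use large $N$. Chowdhury and Swingle [4] found $\lambda_L\approx3.2\,T/N$ at the $O(N)$ critical point and estimated smaller values in both phases. Jian and Yao [5] treated the Gross-Neveu point. In the model of Banerjee and Altman [6], however, an entire phase saturates the chaos bound, which already suggests that the conjecture needs a hypothesis.

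The closest work to ours concerns lattices of Sachdev-Ye-Kitaev (SYK) dots [7]. Zhang [8] found numerically that $\lambda_L$ increases near a van Hove singularity, and attributed this to the density of states. Haldar, Banerjee and Shenoy [9] obtained scaling solutions at band-touching points, with numerical evidence for $\lambda_L\propto T$. Kim, Cao and Altman [10,11] derived Fermi-liquid and non-Fermi-liquid power laws for $\lambda_L$ perturbatively in related models. To our knowledge, neither a peak nor its absence has been proved throughout a critical crossover at arbitrary coupling.

We study $N$ Majorana fermions per site, with $\{\chi_{xa},\chi_{x'b}\}=\delta_{xx'}\delta_{ab}$ and

$$
H=\frac12\sum_{xa,x'b}h_{xa,x'b}\,\chi_{xa}\chi_{x'b}+\sum_x\sum_{a<b<c<d}J^x_{abcd}\,\chi_{xa}\chi_{xb}\chi_{xc}\chi_{xd}.\tag{2}
$$

Here $h$ consists of identical copies of a fixed band Hamiltonian. The couplings are independent Gaussians of mean zero and variance $6J^2/N^3$, with any $J>0$. A parameter $\mu$ in $h$ drives the transition, at which the density of states behaves as $|\epsilon|^{\alpha-1}$. For bands $|\epsilon|\sim|k|^{z_0}$ in $d$ dimensions, $\alpha=d/z_0$. For $\alpha>1/3$, $\alpha\ne2/3$, we prove the following criterion: *the Lyapunov exponent peaks in the quantum critical region if and only if both phases are insulating or $\alpha<1$.*

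Our starting point is the standard translation-invariant, replica-diagonal large-$N$ equations. We make no further approximation and assume no scaling ansatz.

Section II shows that the OTOC always grows exponentially. Section III determines the growth rate near a transition. Section IV derives the criterion and gives examples and counterexamples. The equilibrium estimates are proved in the Appendix.

## II. Exponential Growth of the OTOC

Let $\nu(\epsilon)$ be the density of states of $h$, which is even and normalized to one. Write the local Green function and the self-energy as

$$
G(z)=\int\frac{A(\omega)\,d\omega}{z-\omega},\qquad \Sigma(z)=\int\frac{B(\omega)\,d\omega}{z-\omega},
$$

where $A,B\ge0$ are even and $\int A=1$. Put $\beta=1/T$, $\zeta(z)=z-\Sigma(z)$, $s(\omega)=1/[2\cosh(\omega/2T)]$ and $w=sA$. The Schwinger-Dyson equations [7–9] are

$$
G(z)=\int\frac{\nu(\epsilon)\,d\epsilon}{\zeta(z)-\epsilon},\qquad sB=J^2\,w*w*w,\tag{3}
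$$

with $*$ denoting convolution. The second equation has the equivalent forms

$$
B=J^2\sum_\pm A_\pm*A_\pm*A_\pm,\qquad \Sigma_E(\tau)=J^2G_E(\tau)^3.\tag{4}
$$

Here $A_\pm=A/(1+e^{\mp\omega/T})$ and $G_E(\tau)=\int w\cosh[\omega(\beta/2-\tau)]\,d\omega$. The function $\Sigma_E$ is defined likewise from $sB$. Note that $\int B=J^2/4$.

A solution exists by the Schauder-Tychonoff theorem, since the map $A\mapsto B\mapsto A$ is weakly continuous and produces even probability measures of second moment $\int\epsilon^2\nu+J^2/4$. Our results hold for every solution.

The $1/N$ part of the thermally regularized OTOC, summed over sites and flavors, is a ladder series [7–9]. A mode $e^{\lambda(t_1+t_2)/2}\int f(\omega)e^{-i\omega(t_1-t_2)}d\omega$ satisfies $f=R_\eta\,(M*f)$, where $\eta=\lambda/2$ and

$$
M=3J^2\,w*w,\qquad R_\eta(\omega)=\int\frac{\nu(\epsilon)\,d\epsilon}{|\zeta(\omega+i\eta)-\epsilon|^2}=\frac{A_\eta(\omega)}{\eta/\pi+B_\eta(\omega)}.\tag{5}
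$$

We have written $A_\eta=P_\eta*A$ and $B_\eta=P_\eta*B$, with $P_\eta(\omega)=\eta/[\pi(\omega^2+\eta^2)]$. The last equality is the imaginary part of Eq. (3). The eigenvalue problem is symmetric [12], and its top eigenvalue is

$$
k_R(\lambda)=\sup_f\frac{\int f\,(M*f)}{\int f^2/R_\eta}.\tag{6}
$$

This function is continuous for $\lambda>0$, and it vanishes at infinity because $R_\eta\le\eta^{-2}$. The Lyapunov exponent is the largest root of $k_R(\lambda)=1$.

We will use the renormalized frequency

$$
\xi(y)=-i\zeta(iy)=y\left(1+\int\frac{B(x)\,dx}{x^2+y^2}\right),\tag{7}
$$

for which $\xi(y)/y$ is decreasing. With $\ell_y(\omega)=y^2/(y^2+\omega^2)$, we also have the elementary inequalities

$$
\frac{\ell_y(\omega)}{2}\le\frac{x^2+y^2}{(\omega-x)^2+y^2}\le\frac{2}{\ell_y(\omega)}.\tag{8}
$$

**Theorem 1.** *Let $\nu$ be any even density of states, let $J,T>0$, and put $g=G_E(\beta/2)=\int w$. If $y\ge T$ and $\int_{-y}^yw\ge g/2$, then*

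$$
\lambda_L\ge\frac{J^2g^3\,T}{1300\,y\,\xi(T)}.\tag{9}
$$

*The choice $y=2T\ln(2/g)$ is always allowed.*

*Proof.* At $\lambda=0$, Eq. (3) formally makes $w$ an eigenfunction with eigenvalue 3. This is the instability of the thermal solution familiar from the kinetic theory of scrambling [13]. We therefore try $f=P_\eta*w$.

Since $P_\eta*P_\eta=P_\lambda$, the numerator of Eq. (6) equals $3I$, where

$$
I=\iint w(\omega)P_\lambda(\omega-x)s(x)B(x)\,d\omega\,dx=J^2\int\frac{dt}{2\pi}\,\hat w(t)^4e^{-\lambda|t|}
$$

and $\hat w(t)=\int we^{-i\omega t}d\omega$. The Cauchy-Schwarz inequality gives $f^2\le A_\eta\,P_\eta*(sw)$. Hence the denominator is at most

$$
\frac{\lambda}{2\pi}\int sw+\iint s(\omega)w(\omega)P_\lambda(\omega-x)B(x)\,d\omega\,dx.
$$

Where $|\omega-x|\le T$ we have $s(\omega)\le\sqrt e\,s(x)$, so this region contributes at most $2I$. Elsewhere Eq. (8) gives $P_\lambda(\omega-x)\le4\lambda/[\pi\ell_T(\omega)(x^2+T^2)]$. Using $s\le2.3\,\ell_T$, we obtain

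$$
k_R(\lambda)\ge\frac{3I}{2I+3\lambda g\,\xi(T)/T}.\tag{10}
$$

Let $\lambda$ be the right side of Eq. (9). Then $\lambda<y$, because $J^2g^3=\int sB\le2.3\,T\xi(T)$. Truncating all four factors of $w$ to $[-y,y]$ decreases $I$. The truncated $\hat w$ is at least $(g/2)\cos yt$ for $|t|\le\pi/2y$, so

$$
I\ge\frac{3e^{-\pi/2}}{256}\,\frac{J^2g^4}{y}>\frac{3\lambda g\,\xi(T)}{T}.
$$

Thus $k_R(\lambda)>1$. The last assertion follows from $\int_{|\omega|>y}w\le e^{-y/2T}$. ∎

For a semicircular $\nu$, Eqs. (3) and (5) describe the SYK model with a random quadratic term. Its exponent was reported to vanish below a critical temperature [14], which Kim and Cao [10] refuted in the perturbative regime. Theorem 1 excludes this for all $J,T>0$.

## III. The Lyapunov Exponent

Choose units in which $\nu$ is supported in $[-1,1]$. We describe the neighborhood of a transition by an exponent $\alpha$, a constant $C_0\ge1$, and an energy $m\ge0$ that vanishes at the critical point. Above $m$, the density of states has its critical form:

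$$
\int_{-u}^u\nu^{3/2}\le C_0u^{(3\alpha-1)/2}\quad(u\ge m),\qquad \nu(\epsilon)\ge\frac{|\epsilon|^{\alpha-1}}{C_0}\quad\Big(m\le|\epsilon|\le\frac1{C_0}\Big).\tag{11}
$$

The integrated upper bound allows logarithmic and inverse-square-root van Hove singularities. Below $m$ we distinguish two kinds of phase.

- An *insulator* has $\nu=0$ for $|\epsilon|<m/C_0$.
- A *metal* has $\nu\ge m^{\alpha-1}/C_0$ for $|\epsilon|\le m$, and $\nu\le C_0m^{\alpha-1}$ for $|\epsilon|<m/C_0$.

These conditions involve only the free band structure. Define

$$
p=\min\Big(1,\frac{2}{4-3\min(\alpha,1)}\Big),\qquad\theta=\max(1,3\alpha-1),\qquad\Delta=m^{1/p}.\tag{12}
$$

Thus $p=1$ for $\alpha>2/3$, and $p=2/(4-3\alpha)$ for $\alpha<2/3$, where the interaction is relevant. This threshold and this value of $p$ agree with the scaling solution of Ref. [9].

From now on, the positive constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\alpha$, $J$ and $C_0$.

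**Theorem 2.** *Assume Eq. (11) with $\alpha>1/3$ and $\alpha\ne2/3$, and let $J>0$. There is $E_0=E_0(\alpha,J,C_0)>0$ such that the following hold for $T,\Delta\le E_0$.*

*(i) In the quantum critical region $\Delta\le T$,*
$$\lambda_L\asymp T^\theta.$$

*(ii) In an insulator with $\Delta\ge T$,*
$$T^\theta e^{-C\Delta/T}\lesssim\lambda_L\lesssim T^\theta e^{-c\Delta/T}.$$

*(iii) In a metal with $\Delta\ge T$,*
$$\lambda_L\asymp T^\theta(\Delta/T)^{\theta-2}.$$

In case (i) we may raise $m$ to $T^p$ without spoiling Eq. (11). We therefore assume $T\le\Delta$ throughout the proof, with equality in case (i). Set $E=\Delta$ in cases (i) and (ii), and $E=T$ in case (iii). Define

$$
r=1+\tfrac32p(\alpha-1),\qquad\bar y=\max(y,\Delta),\qquad Q(y)=y\,\bar y^{\,r-1}.
$$

One checks that $\theta=2r+1-p$ and $2r\ge p$. For $t\ge1$, the ratio $Q(ty)/Q(y)$ lies between $t^{\min(1,r)}$ and $t^{\max(1,r)}$. Finally, let

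$$
a(y)=\int_{-y}^yA,\qquad b(y)=\int_{-y}^yB,\qquad q(y)=\int_{-y}^yA^{3/2}.
$$

The Appendix proves the following equilibrium estimates.

**Lemma.** *There are constants $K\ge1$ and $L\ge2$ such that:*

*(a) $\xi(y)\asymp y\,\bar y^{\,p-1}$ for $T\le y\le1$.*

*(b) $q(y)\lesssim Q(y)$ for $y\ge T$.*

*(c) $a(KE)^3\gtrsim EQ(E)^2$. Moreover, $B(\omega)\gtrsim Q(|\omega|)^2$ for $KE\le|\omega|\le2L$, and $A\le B$ for $|\omega|\ge L$.*

*(d) In case (ii), $\int w^{3/2}\lesssim\Delta^re^{-c\Delta/T}$.*

Summing (b) over dyadic shells gives

$$
\int A^{3/2}e^{-|\omega|/y}\,d\omega\lesssim Q(y)\qquad(y\ge T).\tag{13}
$$

*Proof of Theorem 2.* We compare $\lambda_L$ with $\Lambda=\Delta^{1-p}Q(E)^2$. This equals $\Delta^\theta$ in cases (i) and (ii), and $T^2\Delta^{\theta-2}$ in case (iii).

*1. Lower bound.* By (c),

$$
g\ge s(KE)\,a(KE)\gtrsim e^{-KE/2T}[EQ(E)^2]^{1/3}.
$$

By Hölder's inequality and Eq. (13),

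$$
\int_{|\omega|>y}w\lesssim e^{-y/4T}[EQ(E)^2]^{1/3}.
$$

Theorem 1 therefore applies with $y=CE$. Since $\xi(T)\asymp T\Delta^{p-1}$, it gives

$$
\lambda_L\gtrsim\Lambda\,e^{-3KE/2T}.\tag{14}
$$

This proves all three lower bounds.

*2. The rung is dominated by damping away from low frequencies.* Put $v=Ae^{-|\omega|/4T}$ and $Z=\int v^{3/2}$. Equation (13) gives $Z\lesssim Q(E)$. In case (ii), Hölder's inequality and (d) improve this to

$$
Z\lesssim\Big(\int w^{3/2}\Big)^{1/4}\Big(\int A^{3/2}e^{-|\omega|/4T}\Big)^{3/4}\lesssim Q(E)\,e^{-c\Delta/T}.\tag{15}
$$

Split $A=A_<+A_>$ into its parts on $|\omega|<L$ and $|\omega|\ge L$. Since $w\le e^{-|\omega|/4T}v$, we have $M(x)\le3J^2e^{-|x|/4T}(v*v)(x)$. Young's inequality gives $\|v*v\|_3\le Z^{4/3}$. Consequently,

$$
(M*A_<)(\omega)\lesssim Z^{4/3}\Big(\int_{-L}^LA(x)^{3/2}e^{-3|\omega-x|/8T}dx\Big)^{2/3}\lesssim Z^{4/3}Q(E+|\omega|)^{2/3}.\tag{16}
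$$

Let $D=Z^{4/3}Q(E)^{2/3}$, and consider three frequency ranges.

- For $K'E\le|\omega|\le2L$, (c) bounds Eq. (16) by $C[Q(E)/Q(|\omega|)]^{4/3}B(\omega)$. Fix a constant $K'\ge K$ so large that this is at most $B(\omega)/8$.
- For $|\omega|\le K'E$, Eq. (16) is $\lesssim D\,\ell_E(\omega)$.
- For $|\omega|\ge2L$, the middle expression is $\lesssim Z^{4/3}e^{-|\omega|/8E}$. This is $\lesssim D\,\ell_E(\omega)$, because $Q(E)\ge E^{\max(1,r)}$.

Hence, at every frequency,

$$
M*A_<\le B/8+CD\,\ell_E.\tag{17}
$$

*3. Upper bound.* Write an arbitrary real trial function as $f=A_\eta u=f_<+f_>$, where $f_\lessgtr=(P_\eta*A_\lessgtr)\,u$. The denominator of Eq. (6) is then $\int A_\eta u^2(\eta/\pi+B_\eta)$. Convolution with $M$ is a positive operator, since its Fourier multiplier is $3J^2\hat w^2\ge0$. Thus

$$
\int f(M*f)\le2\int f_<(M*f_<)+2\int f_>(M*f_>).
$$

In the first term use $2u(\omega)u(\omega')\le u(\omega)^2+u(\omega')^2$ and Eq. (17):

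$$
\int f_<(M*f_<)\le\int A_\eta u^2\,\big(B_\eta/8+CD\,P_\eta*\ell_E\big).
$$

In the second use $\int M=3J^2g^2$ and $P_\eta*A_>\le\min(A_\eta,B_\eta)$, which follows from (c):

$$
\int f_>(M*f_>)\le3J^2g^2\int A_\eta B_\eta u^2.
$$

Since $g\le\|A\|_{3/2}\|s\|_3\lesssim T^{1/3}$, we have $3J^2g^2\le1/8$ when $E_0$ is small.

Now let $y=\max(\eta,E)$. Convolving two Lorentzians, and using Eq. (8), we find

$$
P_\eta*\ell_E\le\frac{2E}{y}\,\ell_y,\qquad\frac\eta\pi+B_\eta\ge\frac{\eta\,\xi(y)}{2\pi y}\,\ell_y.
$$

Also $\xi(y)\gtrsim E\Delta^{p-1}$, by (a) if $y\le1$ and by $\xi(y)\ge y$ otherwise. Combining these estimates gives $k_R(\lambda)\le\frac12+CD\Delta^{1-p}/\lambda$. Therefore

$$
\lambda_L\lesssim D\Delta^{1-p}=\Lambda\,[Z/Q(E)]^{4/3}.\tag{18}
$$

This proves the upper bounds in (i) and (iii). For (ii), insert Eq. (15) and absorb $(\Delta/T)^\theta$ into the exponential. ∎

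## IV. The QCP Conjecture

Consider a family of band structures satisfying Eq. (11) with fixed $\alpha$ and $C_0$. Let $m(\mu)$ be continuous and vanish only at $\mu=0$, and let each side be an insulator or a metal. We work in the window $T,\Delta\le E_0$ and study

$$
\mathcal R(\mu,T)=\frac{\lambda_L(\mu,T)}{\lambda_L(0,T)}.
$$

We say that $\lambda_L$ *peaks in the critical region* if $\mathcal R\to0$ uniformly as $\Delta/T\to\infty$ on both sides. Theorem 2 gives the following at once.

**Corollary.** *Under the assumptions of Theorem 2, $\lambda_L$ peaks in the critical region if and only if both sides are insulating or $\alpha<1$. The peak then has height $\asymp T^\theta$ and width $m\asymp T^p$, and every $\mu$ with $\mathcal R\ge1$ satisfies $\Delta\lesssim T$. If $\alpha>1$, then on a metallic side*

$$
\mathcal R\asymp(\Delta/T)^{3(\alpha-1)}\qquad(\Delta\ge T),\tag{19}
$$

*so the metal scrambles faster than the critical region by an unbounded factor.*

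Both outcomes occur with short-range hopping. We omit the overall rescaling of the bandwidth.

*Topological chains.* Take two Majorana orbitals per cell, with off-diagonal Bloch element $i(1+\mu-e^{ik})^n$ and $n=1$ or $2$. The case $n=1$ is the Kitaev chain. The bands are $\pm[\mu^2+4(1+\mu)\sin^2(k/2)]^{n/2}$, and the winding number changes at $\mu=0$. The gap is $m=|\mu|^n$, and at low energies above it

$$
\nu(\epsilon)\asymp|\epsilon|^{1/n-1}(1-m/|\epsilon|)^{-1/2}.
$$

The outer band edges are also inverse square roots. Thus Eq. (11) holds with $\alpha=1/n$, and both sides are insulators.

*Filling a band.* Complex fermions with density of states $\rho$ and chemical potential $\mu$ have, in Majorana form,

$$
\nu(\epsilon)=\tfrac12[\rho(\mu+\epsilon)+\rho(\mu-\epsilon)].\tag{20}
$$

For the band $\sum_{i=1}^d(1-\cos k_i)$, the function $\rho$ lies in $L^{3/2}$, vanishes for $u<0$, and obeys $\rho(u)\asymp u^{d/2-1}$ for small $u>0$. Equation (11) holds with $\alpha=d/2$ and $m=2|\mu|$. The side $\mu<0$ is insulating and the side $\mu>0$ is metallic.

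*Crossing a Dirac point.* For the honeycomb lattice, with each unit cell counted as one site, $\rho(u)\asymp|u|$ near zero and the van Hove singularities are logarithmic. Equation (20) satisfies Eq. (11) with $\alpha=2$ and $m=2|\mu|$. Both sides are metals.

For every $J>0$ we obtain the following orders of magnitude. "Activated" refers to Theorem 2(ii).

| Transition | $\Delta$ | $\lambda_L$, $\mu<0$ | $\lambda_L$, critical | $\lambda_L$, $\mu>0$ | Shape |
|---|---|---|---|---|---|
| Chain, $n=1$ | $\lvert\mu\rvert$ | activated | $T^2$ | activated | peak |
| Chain, $n=2$ | $\lvert\mu\rvert^{5/2}$ | activated | $T$ | activated | peak |
| Band edge, $d=1$ | $\lvert\mu\rvert^{5/4}$ | activated | $T$ | $T^2\mu^{-5/4}$ | peak |
| Band edge, $d=2$ | $\lvert\mu\rvert$ | activated | $T^2$ | $T^2$ | step |
| Band edge, $d=3$ | $\lvert\mu\rvert$ | activated | $T^{7/2}$ | $T^2\mu^{3/2}$ | rise |
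| Dirac point, $d=2$ | $\lvert\mu\rvert$ | $T^2\lvert\mu\rvert^3$ | $T^5$ | $T^2\mu^3$ | valley |

The last two rows contradict the QCP conjecture.

These transitions survive the interaction and remain at $\mu=0$. Indeed, Hölder's inequality gives $g\lesssim T^{1/3}Z^{2/3}$, and step 1 of the proof gives the matching lower bound in cases (i) and (iii). As $T\to0$, the correlator $G_E(\beta/2)$ therefore scales as $T^{(1+2r)/3}$ at $\mu=0$ and as $T$ in a metal, while it is exponentially small in an insulator. In every row, its decay law changes at $\mu=0$.

## V. Remarks and Outlook

Reference [2] motivated its conjecture by the absence of quasiparticles at criticality. Our results confirm this reasoning where it applies. For $1/3<\alpha<2/3$ the critical point is strongly interacting, $\lambda_L\asymp T$, and there is a peak whether the neighbors are insulators or metals. Strong interaction is not necessary, since the Kitaev chain has a peak with $\lambda_L\ll T$. Criticality alone is not sufficient, since a critical point may have fewer low-energy states than an adjacent phase.

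The results have three limitations. First, we take the large-$N$ equations as the definition of the theory, and we do not settle the conjecture for the single-flavor Bose-Hubbard model. Second, bounds up to constants do not locate the maximum inside the critical region, or exclude bumps of bounded relative height inside a valley. Third, we have not treated $\alpha\le1/3$ or the marginal value $\alpha=2/3$. It remains open whether a strongly interacting critical point always scrambles faster than neighboring phases with quasiparticles, in particular when one of them breaks a symmetry.

## Appendix: Estimates of the Spectral Functions

Here we prove the Lemma.

### 1. General inequalities

Let $A_\epsilon$ be the probability measure with Stieltjes transform $1/(\zeta(z)-\epsilon)$. At fixed $z$, the function $-\pi^{-1}\mathrm{Im}[1/(\zeta-\epsilon)]$ is a normalized Lorentzian in $\epsilon$, a fact known as spectral averaging [15]. Jensen's inequality gives $A_\eta^{3/2}\le\int\nu^{3/2}(P_\eta*A_\epsilon)\,d\epsilon$. Letting $\eta\to0$ shows that $A$ is a function with $\|A\|_{3/2}\lesssim1$, and

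$$
q(y)\le\int\nu(\epsilon)^{3/2}A_\epsilon([-y,y])\,d\epsilon.\tag{A1}
$$

With $\xi=\xi(y)$, we have two bounds on the last factor:

$$
A_\epsilon([-y,y])\le2\int\ell_y\,dA_\epsilon=\frac{2y\xi}{\xi^2+\epsilon^2},\tag{A2}
$$

$$
A_\epsilon([-y,y])\le\frac{4\,b(3y/2)}{\epsilon^2}\qquad(|\epsilon|\ge6\xi).\tag{A3}
$$

To prove (A3), write $\Sigma=\Sigma_1+\Sigma_2$, with $\Sigma_1$ coming from the part of $B$ on $|x|\le3y/2$. For real $|\omega|\le y$, evenness of $B$ gives

$$
|\omega-\Sigma_2(\omega)|=|\omega|\Big(1+\int_{|x|>3y/2}\frac{B(x)\,dx}{x^2-\omega^2}\Big)<3\xi.
$$

So $G_2=1/(z-\Sigma_2-\epsilon)$ is real analytic on $[-y,y]$, where $|G_2|\le2/|\epsilon|$. If $\Sigma_1=0$ we are done. Otherwise,

$$
\frac1{\zeta-\epsilon}=G_2+G_2^2\,\mathcal T,\qquad\mathcal T=\frac1{1/\Sigma_1-G_2}.
$$

In the upper half-plane $\mathrm{Im}\,\mathcal T<0$, and $z\mathcal T\to b(3y/2)$ as $z\to i\infty$. Thus $\mathcal T$ is the Stieltjes transform of a positive measure of that mass. Stieltjes inversion gives (A3).

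Next, $A_\pm$ has mass $a(y)/2$ on $[-y,y]$, so Eq. (4) implies

$$
b(3y)\ge J^2a(y)^3/4.\tag{A4}
$$

For $0<\tau\le\beta/2$, the kernel $s(\omega)\cosh[\omega(\beta/2-\tau)]$ lies between $\frac12e^{-|\omega|\tau}$ and $e^{-|\omega|\tau}$. Taking $\tau=1/2y$ in Eq. (4), and then using Hölder's inequality, we get

$$
b(y)\lesssim\Big(\int Ae^{-|\omega|/2y}\Big)^3\lesssim y\Big(\int A^{3/2}e^{-|\omega|/2y}\Big)^2\qquad(y\ge T).\tag{A5}
$$

The upper bound in Eq. (11) remains true if $\alpha$ is lowered to any value above $1/3$. We will use $\alpha'=\min(\alpha,3/4)$ and $r'=1+\frac32p(\alpha'-1)\le r$. Then $2r'=p$ for $\alpha<2/3$, and $2r'>p=1$ for $\alpha>2/3$.

### 2. Proof of (a)

Let $\Phi(u)=\int\nu(\epsilon)\,u/(u^2+\epsilon^2)\,d\epsilon$. Equation (3) gives $\int A\ell_y=y\,\Phi(\xi(y))$.

*Lower bound.* For $\alpha>2/3$ this is just $\xi(y)\ge y$. Suppose $\alpha<2/3$. The function $\pi_y=-\ell_y'$ is a probability density on $(0,\infty)$, and $\int A\ell_y=\int a\,\pi_y$. By Eq. (7), (A4) and Jensen's inequality,

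$$
9y\,\xi(y)\ge3y\,\xi(3y)\ge\int b(3u)\pi_y(u)\,du\ge\frac{J^2}4\big[y\,\Phi(\xi(y))\big]^3.
$$

Equation (11) gives $\Phi(u)\gtrsim u^{\alpha-1}$ for $m\le u\le1/(2C_0)$. Hence there is $c_1>0$ such that, for $y\le1$,

$$
\xi(y)\ge m\quad\Longrightarrow\quad\xi(y)\ge c_1y^p.
$$

In particular $\xi(y)\ne m$ on $c_1^{-1/p}\Delta<y\le1$. Since $\xi$ is continuous and $\xi(1)\ge1>m$, we have $\xi(y)\ge c_1y^p$ on this whole interval. Monotonicity of $\xi(y)/y$ gives the lower bound for smaller $y$.

*Upper bound.* Hölder's inequality and Eq. (11) give $\int_{-u}^u\nu\lesssim u^{\alpha'}$ for $u\ge m$. Therefore $\Phi(u)\lesssim u^{\alpha'-1}$ for $u\gtrsim m$. In an insulator or a metal we also have $\Phi(u)\lesssim m^{\alpha'-1}$ for all $u$. With the lower bound just proved, this gives

$$
\Phi(\xi(y))\lesssim\bar y^{\,p(\alpha'-1)}\qquad(T\le y\le1).
$$

Since $e^{-|\omega|/2y}\le4\ell_y(\omega)$, (A5) yields $b(y)\lesssim y^3\bar y^{\,2r'-2}$ on this range. Using $b\le J^2/4$ beyond it,

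$$
\frac{\xi(y)}y\lesssim1+\int_y^\infty\frac{b(u)}{u^3}\,du\lesssim1+\int_y^1\bar u^{\,2r'-2}du\lesssim\bar y^{\,p-1}.
$$

### 3. Proof of (b)

For $y\ge1$, use $\|A\|_{3/2}\lesssim1$. For $\Delta\le y\le1$, insert (A2) in (A1) and sum over dyadic shells:

$$
q(y)\lesssim y\,\xi(y)^{\frac32(\min(\alpha,1)-1)}.
$$

If $\alpha\le1$, this is $q(y)\lesssim y^r$, as required.

If $\alpha>1$, it gives $q(y)\lesssim y$, which we improve by iteration. Suppose $q(y)\lesssim y^\gamma$ for all $y\ge\Delta$. Then (A5) gives $b(y)\lesssim y^{1+2\gamma}$. Since now $\xi\asymp y$, (A1) and (A3) give

$$
q(y)\le\int_{|\epsilon|<6\xi}\nu^{3/2}+4b(3y/2)\int_{|\epsilon|\ge6\xi}\frac{\nu^{3/2}}{\epsilon^2}\lesssim y^r+y^{2\gamma}.
$$

So $\gamma$ can be replaced by $\min(r,2\gamma)$. Finitely many steps reach $r$.

It remains to treat $T\le y\le\Delta$ in cases (ii) and (iii). By (a), there is $\Omega=c\Delta\le\Delta$ such that $6\xi(y)\le m/C_0$ for $T\le y\le\Omega$. For $y\ge\Omega$, the bound $q(y)\le q(\Delta)$ suffices.

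For $T\le y\le\Omega$, we have

$$
\int_{|\epsilon|\ge m/C_0}\frac{\nu^{3/2}}{\epsilon^2}\lesssim\Delta^{r'-1-p}\le\Delta^{-r-1},
$$

because $r+r'\ge p$. In an insulator, (A1) and (A3) now give

$$
q(y)\lesssim\Delta^{-r-1}\,b(3y/2).\tag{A6}
$$

In a metal, the states with $|\epsilon|<m/C_0$ add at most $Cy\,m^{3(\alpha-1)/2}=Cy\Delta^{r-1}$, by (A2). Finally, (A5) and the bound already proved above $\Delta$ give $b(3y/2)\lesssim y\Delta^{2r}$. Thus $q(y)\lesssim y\Delta^{r-1}$ in both cases.

### 4. Proof of (c)

The Hausdorff-Young inequality and Eq. (4) give $\|\hat B\|_1\lesssim\|A\|_{3/2}^3\lesssim1$. Hence $\Sigma(z)=-i\int_0^\infty e^{izt}\hat B(t)\,dt$ is bounded and continuous up to the real axis. Fix $L$ with $|\Sigma|\le L-2$. Letting $\eta\to0$ in Eq. (5), we find almost everywhere

$$
A\le B\quad(|\omega|\ge L),\qquad A\gtrsim B\quad(|\omega|\le2L).\tag{A7}
$$

To control $\zeta$ on the real axis we use the classical proof of Kolmogorov's inequality for conjugate functions. The functions $\mathrm{Re}\,(-i\zeta)^{\pm1/2}$ are harmonic in the upper half-plane and at least $|\zeta|^{\pm1/2}/\sqrt2$. A positive harmonic function dominates the Poisson integral of its boundary values, so

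$$
\int P_y(\omega)\,|\zeta(\omega)|^{\pm1/2}d\omega\le\sqrt2\,\xi(y)^{\pm1/2}.
$$

By Markov's inequality, $|\zeta(\omega)|\asymp\xi(y)$ on $[0,y]$ outside a set of measure $y/100$.

By Eq. (3), $A(\omega)$ is the average of $\nu$ against a Lorentzian of center $\mathrm{Re}\,\zeta$ and width $\mathrm{Im}\,\zeta$, in the limit $z\to\omega+i0$. Any such Lorentzian gives at least a fixed positive weight to $|\zeta|/2\le|\epsilon|\le2|\zeta|$.

Choose a large constant $K$ and a small constant $y_0$, and let $KE\le y\le y_0$. Off the exceptional set, (a) places this range of $\epsilon$ below $1/C_0$. In cases (i) and (ii) it also lies above $m$. The lower bounds on $\nu$ therefore give, in all three cases,

$$
A(\omega)\gtrsim\bar y^{\,p(\alpha-1)}=[Q(y)/y]^{2/3}\tag{A8}
$$

on $[0,y]$ outside a set of measure $y/100$. Taking $y=KE$ proves the bound on $a(KE)$.

For $y\le\omega\le2y$, the pairs $(\omega_1,\omega_2)$ with $\omega_1$, $\omega_2$ and $\omega-\omega_1-\omega_2$ all in $[0,y]$ have area at least $y^2/2$. The exceptional set removes at most $3y^2/100$. Since $A_+\ge A/2$ at positive frequencies, Eqs. (4) and (A8) give $B(\omega)\gtrsim Q(y)^2$. This proves the bound on $B$ up to $2y_0$.

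To extend it, take $E_0\le y_0/(100K)$. Suppose $B\gtrsim1$ on $[y_0/100,y]$ for some $y_0\le y\le2L$. Then $A\gtrsim1$ there by (A7), and the same convolution argument gives $B\gtrsim1$ on $[y,2y]$. A fixed number of doublings reaches $2L$.

### 5. Proof of (d)

Let $Y=\Delta^{-r}\int w^{3/2}$. By (b), $Y\lesssim1$, so we may assume that $T/\Delta$ is small. Young's inequality in Eq. (3) gives $sB\le J^2\|w\|_{3/2}^3$, and hence

$$
b(u)\le4J^2T\Delta^{2r}Y^2e^{u/2T}.
$$

For $T\le y\le\Omega$, split $\int w^{3/2}$ at $|\omega|=y$. The inner part is at most $q(y)$, which is bounded by (A6). On the outer part,

$$
s^{3/2}\lesssim e^{-3y/4T}e^{-3|\omega|/4\Delta},
$$

so Eq. (13) applies. Together these give

$$
Y\le C_1\Big[\frac T\Delta\,Y^2e^{3y/4T}+e^{-3y/4T}\Big]\qquad(T\le y\le\Omega).\tag{A9}
$$

Enlarge $C_1$ so that $Y\le2C_1e^{-3/4}$. If $Y>2C_1e^{-3\Omega/4T}$, some $y\in[T,\Omega]$ satisfies $Y=2C_1e^{-3y/4T}$. Equation (A9) then gives $1\le4C_1^2T/\Delta$, which is false for small $T/\Delta$. Therefore $Y\le2C_1e^{-3\Omega/4T}$. ∎
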